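\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{indentfirst}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fs}{f^{\star}}
\newcommand{\fh}{\widehat{f}}

\title{Redescending M-type penalized splines\\ without spurious local minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Redescending loss functions allow a penalized spline to ignore gross errors altogether, but they make the objective function non-convex, and the available theory does not say whether the solution that one computes is a good one. We show that the roughness penalty removes this difficulty. For Tukey's bisquare and other standard losses, with probability tending to one, the objective function has at most one stationary point below any fixed level smaller than the value of a fit that rejects all observations. This point is the global minimizer and it attains the optimal rate of convergence. With a penalty of optimal order, iteratively reweighted least squares finds it in $O(n)$ steps from every starting value below that level. We require no moments of the errors and no consistency of the scale estimate. The results cover smoothing, thin-plate and kernel estimators and also yield rates for S-type splines. They fail for regression splines and for very small penalties.
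\end{abstract}

\section{Introduction}

Given responses $Y_1,\ldots,Y_n$ observed at fixed points $x_1,\ldots,x_n\in[0,1]^d$, we wish to recover the continuous function $f$ in the model
\begin{equation}\label{eq:model}
Y_i=f(x_i)+\epsilon_i,
\end{equation}
where the errors $\epsilon_i$ are independent, identically distributed and possibly very heavy-tailed. The case $d=1$ is the one of main interest. We also allow a small number of the responses to be replaced by arbitrary values.

Penalized splines \citep{OS86,EM96} are a standard tool for this problem, and their least-squares theory is well developed \citep{CKO09}. Resistance to outliers is obtained by replacing the square with a loss function $\rho$ that grows more slowly. For smoothing splines the resulting M-type estimators were analysed by \citet{Cox83} and, with auxiliary scale, by \citet{CEH91}. Their penalized spline counterparts were treated by \citet{LO07} and \citet{KVA19}. For convex $\rho$, rates of convergence are now available without smoothness of the loss \citep{Kal20} and in general reproducing kernel Hilbert spaces \citep{Kal26}.

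A convex loss cannot discard an outlier, and so robust statisticians often prefer losses whose derivative redescends to zero \citep{MMY06}. Here much less is known. \citet{KVA19} show that \emph{some} sequence of solutions of the estimating equations attains the least-squares rates. They also point out that their algorithm may stop at a local minimum, so that its outcome depends on where it is started. \citet{Kal26} proves that a minimizer exists for non-convex losses, but assumes convexity for the rates. The S-type splines of \citet{TCCS10} were proposed without asymptotic theory. In kernel regression, \citet{Feng15} study the global minimizer of a bounded loss and \citet{GHS18} study gradient descent, in both cases with a scale parameter that diverges, so that the loss becomes quadratic in the limit. To our knowledge, no result describes all the stationary points of a redescending spline criterion with a fixed scale.

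Results of this kind do exist for linear regression. \citet{Loh17} treats the stationary points within a fixed distance of the true coefficients, and \citet{MBM18} prove uniqueness for sub-Gaussian covariates when the coefficients are confined to a fixed ball. Such restrictions keep the fit in a region where the data pull it back towards the truth. A spline is not restricted in this way. It can follow the data on one part of the domain and move far away from them on another, where it feels nothing but a few outliers. For regression splines this does produce a great many local minima, see Section~\ref{sec:ex}.

We show that a roughness penalty of the usual size eliminates all of them. Apart from fits that reject nearly every observation or have a very large penalty, the objective function has a single stationary point. It follows that the global minimizer, the well-behaved solution and the output of the standard algorithm are one and the same estimator. We bound the number of iterations needed to compute it, and we obtain its rate of convergence under the sole requirement on the scale estimate that it stays away from zero and infinity. As in \citet{MBM18}, we differentiate the objective function along the segment that joins a candidate fit to the truth. The new ingredient is that a fit cannot detach itself from the data without paying a definite price, much as an interface carries energy in the theory of phase transitions \citep{Mod87,FM00}. We show that this price exceeds anything that heavy-tailed errors can offer in return.

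Section~2 fixes the spline spaces and penalties, and Section~3 describes the estimator and its computation. Section~4 contains the main results. Section~5 shows by two examples that the penalty is indispensable, and Section~6 lists some open questions. All proofs are in the Appendix.

\section{Spline-based estimation}

Fix an integer $q\geq2$ with $2q>d$ and put $\alpha=d/(2q)\in(0,1)$. Let $\mathcal{W}^{q,2}$ be the Sobolev space of order $q$ on $[0,1]^d$, whose elements are continuous functions. Write $|g|_{q,U}^2$ for the sum of the integrals over $U$ of the squared partial derivatives of $g$ of order $q$, and $|g|_q$ when $U=[0,1]^d$.

We estimate $f$ in a finite-dimensional linear space $\cS\subset\mathcal{W}^{q,2}$, equipped with a positive semi-definite quadratic form $J(g)=J(g,g)$. Both may depend on $n$. The main examples are the following.
\begin{itemize}
\item[(a)] \emph{Penalized splines.} Here $d=1$, $\cS$ consists of the splines of order $p>q$ with $K$ quasi-uniform knots, and $J(g)=\int_0^1\{g^{(q)}\}^2$.
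\item[(b)] \emph{Smoothing and thin-plate splines.} Here $J$ is the usual penalty of order $q$ and $\cS$ is the space of natural or thin-plate splines with knots at the $x_i$.
\item[(c)] \emph{Kernel estimators.} Here $J$ is the squared norm of a reproducing kernel Hilbert space that embeds continuously in $\mathcal{W}^{q,2}$, and $\cS$ is spanned by the kernel sections at the $x_i$.
\end{itemize}
In (b) and (c) nothing is lost by working in $\cS$, because every stationary point in the full function space belongs to $\cS$.

We write
\[
\|g\|_n^2=\frac1n\sum_{i=1}^n g(x_i)^2,\qquad \|g\|_\lambda^2=\|g\|_n^2+\lambda J(g),
\]
and let $\|\cdot\|_*$ be the norm dual to $\|\cdot\|_\lambda$ on $\cS$. Let $f_\lambda$ minimize $\|g-f\|_n^2+\lambda J(g)$ over $\cS$. Then $B(\lambda)=\|f_\lambda-f\|_n$ is the bias of the least-squares estimator. For $f\in\mathcal{W}^{q,2}$ the optimal rate for the squared error is $n^{-2q/(2q+d)}$, and least squares attains it with $\lambda\asymp n^{-2q/(2q+d)}$.

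\section{Redescending M-type penalized spline estimators}

\subsection{Estimating equations and preliminary scale}

Let $\psi=\rho'$, and for $\sigma>0$ put $\rho_\sigma(x)=\rho(x/\sigma)$ and $\psi_\sigma=\rho_\sigma'$. With residuals $r_i(g)=Y_i-g(x_i)$, the objective function is
\begin{equation}\label{eq:F}
F(g)=F_{\lambda,\sigma}(g)=\frac1n\sum_{i=1}^n\rho_\sigma\{r_i(g)\}+\lambda J(g),\qquad g\in\cS .
\end{equation}
We call $g$ a stationary point if it solves the estimating equations
\[
F'(g)[w]:=-\frac1n\sum_{i=1}^n\psi_\sigma\{r_i(g)\}w(x_i)+2\lambda J(g,w)=0\qquad\text{for all }w\in\cS .
\]
In practice $\sigma$ is a preliminary robust scale and $\lambda$ is selected from the data. Our results are uniform over $\sigma\in\Sigma=[\sigma_-,\sigma_+]$, a fixed compact subset of $(0,\infty)$, and over $\lambda\in\Lambda=[\lambda_-,\lambda_+]$, which depends on $n$. They therefore apply to any choice that falls in these sets with probability tending to one.

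The standard example is Tukey's bisquare, $\rho(x)=1-(1-x^2)_+^3$. For this loss a sufficiently large constant function rejects every observation. If constants are not penalized, it is a stationary point with $F=\sup\rho$. Uniqueness can thus be expected only below the level $\sup\rho$.

\subsection{Computation}

The estimator is normally computed by iteratively reweighted least squares. Given $g_t$, put $W_i=\psi_\sigma\{r_i(g_t)\}/r_i(g_t)$, defined by continuity at zero, and let $g_{t+1}$ be any minimizer over $\cS$ of
\begin{equation}\label{eq:irls}
\frac1{2n}\sum_{i=1}^nW_i\,r_i(g)^2+\lambda J(g).
\end{equation}
If $\psi(x)/x$ is non-increasing on $(0,\infty)$, each step decreases $F$ \citep[Chapter 9]{MMY06}. For univariate splines in the B-spline basis a step amounts to solving a banded linear system.

\section{Asymptotic properties}

We suppose that \eqref{eq:model} holds except for at most $k=k_n$ responses. Their positions and values are arbitrary and may depend on all the errors. The lower limit for the penalty parameter involves the exponent
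\begin{equation}\label{eq:theta}
\theta=\max\Big\{q+d+\tfrac32-\alpha,\ \ q+\tfrac32d+1-d\alpha,\ \ q(1+\alpha)^2+1-\alpha\Big\}.
\end{equation}
The three entries fall short of $2q+d$ by $q-3/2+\alpha$, by $q-1-q\alpha(1-2\alpha)$ and by $(1-\alpha)\{q(1+\alpha)-1\}$ respectively, and these numbers are positive for $q\ge2$. The third entry exceeds $4q\alpha=2d$. Hence $2d<\theta<2q+d$. In the following assumptions $C_0\geq1$ is a fixed constant.

\begin{itemize}
\item[A.1] Every cube in $[0,1]^d$ with side $\ell\geq n^{-1/(2d)}$, with or without its boundary, contains between $n\ell^d/C_0$ and $C_0n\ell^d$ design points.
\item[A.2] $|g|_q^2\leq C_0J(g)$ for all $g\in\cS$. There is an $\fs\in\cS$ with $J(\fs)\leq C_0$ such that $\max_i|f(x_i)-\fs(x_i)|\to0$ and $\|f-\fs\|_n^2=o(\lambda_-^\alpha)$.
\item[A.3] $\lambda_+\to0$ and $\lambda_-\geq n^{-\nu}$ for some $\nu<2q/\theta$. Further, $k=o(n\lambda_-^{(1+\alpha)/2})$.
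\end{itemize}

Assumption A.1 holds for regular grids and, almost surely for large $n$, for samples from a density bounded away from zero and infinity. In examples (b) and (c), A.2 holds whenever $f$ has a finite penalty: take for $\fs$ the interpolant of $f$. In example (a) with $f\in\mathcal{W}^{q,2}$, standard approximation bounds \citep[Chapter 6]{Sch07} and A.1 give $\|f-\fs\|_n^2=O(K^{-2q}+n^{-1})$, so A.2 only asks that $K^{2q}\lambda_-^{\alpha}\to\infty$. There is no upper limit on $K$.

Since $\theta<2q+d$, assumption A.3 admits the optimal order of $\lambda$ with room to spare. For $d=1$ and $q=2$ it admits all $\nu<16/17$, the optimal exponent being $4/5$. For thin-plate splines with $d=q=2$ it admits all $\nu<4/5$, the optimal exponent being $2/3$. When $\lambda_-$ has the optimal order, the condition on the outliers reads $k=o(n^{1/2})$.

The remaining assumptions concern the loss function and the errors.
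\begin{itemize}
\item[A.4] $\rho$ is even and $\rho(0)=0$. Its derivative $\psi$ is continuous, is continuously differentiable outside a finite set, is nonnegative on $(0,\infty)$ and is positive on some interval $(0,x_0)$. Moreover, $|\psi(x)|+(1+|x|)|\psi'(x)|\leq C_0/(1+|x|)$.
\item[A.5] The errors have a density $\varphi$ with $|x|\varphi(x)\leq C_0$. For each $\sigma\in\Sigma$ the function $\Psi_\sigma(u)=\E\{\psi_\sigma(u-\epsilon)\}$ satisfies $\Psi_\sigma'(0)>0$ and $u\Psi_\sigma(u)>0$ for $u\neq0$.
\end{itemize}

The bisquare, Hampel, Andrews, Welsch and Cauchy losses satisfy A.4. Assumption A.5 says that the population \emph{location} problem has a single, non-degenerate stationary point. Something of the kind is unavoidable, as one sees by letting $\cS$ consist of the constants.

In particular, A.5 holds for every $\Sigma$ if $\varphi$ is even and strictly decreasing on $(0,\infty)$. Such a density is a mixture of uniform densities on intervals $(-V,V)$, where $V$ has full support in $(0,\infty)$, and
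\[
\Psi_\sigma(u)=\E\Big\{\frac{\rho_\sigma(u+V)-\rho_\sigma(u-V)}{2V}\Big\},\qquad \Psi_\sigma'(0)=\E\Big\{\frac{\psi_\sigma(V)}{V}\Big\},\qquad |x|\varphi(x)\le\frac12 .
\]
This covers Gaussian, Student and slash errors and all scale mixtures of them.

Fix constants $0<L<\sup\rho\leq\infty$ and $L'\geq L$, and define
\[
\cG=\cG_{\lambda,\sigma}=\Big\{g\in\cS:\ \frac1n\sum_{i=1}^n\rho_\sigma\{r_i(g)\}\leq L,\ \ \lambda J(g)\leq L'\Big\}.
\]
This set contains the level set $\{F\leq L\}$. It is far from being a neighbourhood of $f$: its elements may reject most of the observations and may be at a distance of order $\lambda^{-1/2}$ from $f$.

\begin{theorem}\label{thm:1}
Assume A.1--A.5. There is a constant $c>0$ such that, with probability tending to one, the following statements hold simultaneously for all $\lambda\in\Lambda$ and $\sigma\in\Sigma$.
\begin{itemize}
\item[(a)] $F$ has at most one stationary point in $\cG$.
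\item[(b)] If $\{F\leq L\}$ is not empty, then $F$ has a unique global minimizer $\fh$, which is the stationary point in (a), and
\[
\|F'(g)\|_*^2\geq c\,\lambda^{1+\alpha}\{F(g)-F(\fh)\}\qquad\text{whenever }F(g)\leq L .
\]
\end{itemize}
\end{theorem}

For bounded $\rho$ the proviso in (b) is harmless. By A.5, $\E\{\rho_{\sigma_-}(\epsilon+t)\}$ is continuous in $t$ and strictly smaller than $\sup\rho$. If $L$ exceeds its maximum over $|t|\leq\|f\|_\infty$, the law of large numbers shows that even the zero function satisfies $F(0)\leq L$ for all $\sigma\in\Sigma$, with probability tending to one. The same is true for unbounded $\rho$ when $k=0$ and this maximum is finite.

The inequality in (b) is of the type introduced by \citet{Pol63}. It shows that the level set contains no nearly flat regions either, and this leads to a guarantee for the algorithm.

\begin{theorem}\label{thm:2}
Assume A.1--A.5 and let $\psi(x)/x$ be non-increasing on $(0,\infty)$. There is a constant $C$ such that, with probability tending to one, the following holds for all $\lambda\in\Lambda$, $\sigma\in\Sigma$ and $\eta\in(0,1)$. For every starting value with $F(g_0)\leq L$ the iterates \eqref{eq:irls} satisfy
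\[
\|g_t-\fh\|_\lambda\leq\eta\qquad\text{for all }t\geq C\{\lambda^{-1-\alpha}+\log(1/\eta)\}.
\]
\end{theorem}

For $\lambda\asymp n^{-2q/(2q+d)}$ we have $\lambda^{-1-\alpha}\asymp n$. The global minimizer of the non-convex criterion \eqref{eq:F} is thus found in polynomial time by the usual algorithm. No consistent initial estimator and no random restarts are needed.

We turn to the statistical properties of this estimator. Put
\[
C_n=B(\lambda_-)^2+\frac{\min(\dim\cS,\lambda_-^{-\alpha})}{n}+\frac{k^2}{n^2\lambda_-^{\alpha}} .
\]

\begin{theorem}\label{thm:3}
Assume A.1--A.5 and let $\lambda_+/\lambda_-$ be bounded. Then
\[
\sup\|g-f\|_n^2=O_P(C_n),
\]
where the supremum is taken over all $\lambda\in\Lambda$, all $\sigma\in\Sigma$ and all stationary points $g\in\cG_{\lambda,\sigma}$ of $F_{\lambda,\sigma}$.
\end{theorem}

The first two terms of $C_n$ are the squared bias and the usual variance bound of least squares. Since $B(\lambda)^2\leq\|f-\fs\|_n^2+C_0\lambda$, the optimal rate $n^{-2q/(2q+d)}$ is attained when $\lambda_-$ has that order and $\|f-\fs\|_n^2=O(\lambda_-)$. For penalized splines the latter holds as soon as $K\geq n^{1/(2q+1)}$. With few knots and a smoother $f$, the sharper bias bounds of \citet{CKO09} may be inserted instead. In contrast to Theorem~3 of \citet{KVA19}, the statement concerns the estimator that is actually computed, and the scale estimate need not converge at the root-$n$ rate, or at all.

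Uniformity in $\lambda$ and $\sigma$ also settles the case of S-type estimators, in which scale and fit are determined together \citep{TCCS10}. Let $\sup\rho=1$ and define
\[
s(g)=\inf\Big\{s>0:\frac1n\sum_{i=1}^n\rho\{r_i(g)/s\}\leq\frac12\Big\},\qquad G(g)=s(g)^2+\lambda_nJ(g).
\]

\begin{cor}\label{cor:1}
Assume A.1--A.4 with $\lambda_-=\lambda_+=\lambda_n$ and $\sup\rho=1$, and let $\varphi$ be even and strictly decreasing on $(0,\infty)$. For every fixed $M$, the supremum of $\|g-f\|_n^2$ over the stationary points of $G$ with $G(g)\leq M$ is $O_P(C_n)$.
\end{cor}

Because $G(0)=O_P(1)$, the corollary applies to the global minimizer of $G$ and to any stationary point reached by descent from the zero function.

\section{Two counterexamples}\label{sec:ex}

One might suspect that Theorem~\ref{thm:1} merely reflects the good behaviour of the location problem, and that it holds whenever the least-squares estimator is consistent under Gaussian errors. This is not so. In this section $d=1$, $x_i=i/n$, $f=0$, $k=0$, $\sigma=1$ and $\rho$ is the bisquare.

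\begin{theorem}\label{thm:4}
Let $L$ be any number with $\E\{\rho(\epsilon)\}<L<1$.
\begin{itemize}
\item[(a)] Let $\lambda=0$, and let $\cS$ be spanned by the B-splines $B_j$ of order $p$ with $K$ equally spaced interior knots, where $K\to\infty$ and $K=o(n)$. There is a $c>0$ such that the following holds with probability tending to one. For every set $T$ of at most $cK$ indices there is a $g_T\in\cS$ such that, for all large $t$, the function $g_T+t\sum_{j\in T}B_j$ is a local minimizer of $F$ with $F\leq L$.
\item[(b)] Let $\nu>2$ and $0<\lambda\leq n^{-\nu}$, let $(\cS,J)$ be the smoothing spline of order $q$, and let the errors have a Student distribution with $\beta\in(2/\nu,1)$ degrees of freedom. With probability bounded away from zero for large $n$, $F$ has a local minimizer $g$ with $F(g)\leq L$ and $\|g\|_n\geq n^{1/2}$.
\end{itemize}
\end{theorem}

By part (a), a regression spline has exponentially many families of arbitrarily bad local minima, even under Gaussian errors and at levels close to the value of $F$ at the truth. In part (b) a single outlier holds the curve in place. For $2<\nu<2q$ this happens although the effective dimension $\lambda^{-1/(2q)}$ can be $o(n)$. For $d=1$ the largest exponent that could be allowed in A.3 therefore lies between
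\[
\frac{2q}{\theta}=\frac{4q^2}{2q^2+5q-1}\qquad\text{and}\qquad 2 .
\]

\section{Discussion}

The roughness penalty is introduced to control the variance of a spline estimator, but it also makes redescending estimation tractable. Under the conditions of Section~4 the non-convex problem behaves like a convex one: it has a single relevant solution, the standard algorithm finds it, and it converges at the least-squares rate.

Several questions remain open. We have not identified the critical exponent for $\lambda$, although our two bounds approach each other as $q$ grows. First-order penalties are not covered, since for $q=d=1$ formula \eqref{eq:theta} gives exactly $\theta=2q+d$. Our results are asymptotic, and their constants deteriorate as $L$ approaches $\sup\rho$. Finally, a fixed proportion of outliers concentrated near a second curve violates A.5 and can create a second local minimum. Robust starting values remain necessary in that situation, and it would be of interest to know whether the penalty still rules out fits that switch between the two curves.

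\section*{Appendix}

We first prove four lemmas and then the results of Sections~4 and~5. In the lemmas A.1--A.5 are in force. The letters $c$ and $C$ denote positive constants that do not depend on $n$, $\lambda\in\Lambda$ or $\sigma\in\Sigma$, and $n$ is assumed large. We write $v_i=v(x_i)$, $e_i=f(x_i)-\fs(x_i)$ and
\[
b=\lambda^{1/(2q)},\qquad\text{so that}\quad\lambda^\alpha=b^d .
\]
By A.3, $b\to0$ and $nb^\theta\geq n^{c}$ uniformly in $\lambda$. Since $\theta>2d$, also $nb^{2d}\geq n^c$. We partition $[0,1]^d$ into $N^d$ cubes of side $1/N$, where $N=\lceil1/b\rceil$, and call them cells. Two cells are adjacent if they share a face.

We use three classical results.
\begin{itemize}
\item[(I)] If $U$ is a box of fixed shape and size $\ell$ and $v\in\mathcal{W}^{q,2}$, there is a polynomial $\pi$ of degree less than $q$ with $\sup_U|v-\pi|^2\leq C\ell^{2q-d}|v|_{q,U}^2$. This is the Bramble--Hilbert lemma combined with Sobolev's inequality \citep[Chapter 4]{BS08}.
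\item[(II)] For $0<\eta\le R$, the set $\{v:|v|_q\leq R,\ \|v\|_\infty\leq R\}$ can be covered by $\exp\{C(R/\eta)^{2\alpha}\}$ balls of radius $\eta$ in the supremum norm \citep{BS67}.
\item[(III)] Let $Z_i$ be independent and centred, with $|Z_i|\leq M$ and $n^{-1}\sum_i\E Z_i^2\leq V$. Then $|n^{-1}\sum_iZ_i|\leq(2VH/n)^{1/2}+MH/n$ with probability at least $1-2e^{-H}$. This is Bernstein's inequality.
\end{itemize}

\begin{lemma}\label{lem:1}
Let $U$ be a cell or a union of two adjacent cells, with $\ell=1/N$, or the whole cube, with $\ell=1$. Fix $\kappa>0$ and let $I$ be a set of at least $\kappa n\ell^d$ indices with $x_i\in U$. Then for all $v\in\mathcal{W}^{q,2}$
\[
\sup_U v^2\leq C\Big\{\ell^{2q-d}|v|_{q,U}^2+\frac1{n\ell^d}\sum_{i\in I}v_i^2\Big\},
\]
where $C$ depends on $\kappa$. In particular, $\|w\|_\infty^2\leq Cb^{-d}\|w\|_\lambda^2$ for all $w\in\cS$.
\end{lemma}

\begin{proof}
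Since $|I|\leq Cn\ell^d$, by (I) it suffices to treat a polynomial $\pi$ of degree less than $q$, normalized by $\sup_U|\pi|=1$. After rescaling $U$, these polynomials form a compact set, and each of them vanishes only on a null set. Hence there is a $t>0$, depending on $\kappa$ but not on $\pi$, such that $\{x\in U:|\pi(x)|\leq2t\}$ has volume at most $\kappa\ell^d/(2C_0)$.

Divide $U$ into cubes whose side is a fixed fraction of $\ell$, so small that $\pi$ oscillates by at most $t$ on each. Assumption A.1 applies to these cubes because $nb^{2d}\to\infty$. A design point with $|\pi(x_i)|\leq t$ lies in a cube contained in $\{|\pi|\leq2t\}$, so there are at most $\kappa n\ell^d/2$ such points. Thus $\sum_{i\in I}\pi(x_i)^2\geq t^2\kappa n\ell^d/2$, as required.

For the last assertion apply the inequality to each cell, with $I$ comprising all its design points, and use A.2.
\end{proof}

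Fix $0<\kappa\leq1/C_0$ and $A\geq1$. Call $v\in\cS$ \emph{anchored} if $|v_i|\leq A$ for at least $2\kappa n$ indices, and put
\[
\cE(v)=\lambda J(v)+\frac1n\sum_{i=1}^nv_i^2\,\mathcal{I}(|v_i|\leq A).
\]
The second term ignores the points at which $v$ is large. The next lemma shows that $\cE$ nevertheless controls them.

\begin{lemma}\label{lem:2}
There are constants $c,C$, depending on $\kappa$, such that every anchored $v$ has the following properties.
\begin{itemize}
\item[(i)] $\|v\|_\infty^2\leq C\cE(v)/\lambda$.
\item[(ii)] $n^{-1}\#\{i:|v_i|>A\}\leq C\cE(v)/b$.
\item[(iii)] If $\cE(v)\leq cb^d$, then $\|v\|_\infty^2\leq C\cE(v)/b^d$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Lemma~\ref{lem:1} for the whole cube with $I=\{i:|v_i|\leq A\}$.

Call a cell \emph{tame} if it contains at least $\kappa nN^{-d}$ design points with $|v_i|\leq A$, and let $\mathcal{T}$ be the set of tame cells. The other cells together contain at most $\kappa n$ such points, and each cell contains at most $C_0nN^{-d}$ design points. Since $v$ is anchored, $|\mathcal{T}|\geq\kappa N^d/C_0$. Moreover, by A.1 and $\kappa\leq1/C_0$, a cell that is not tame contains a point with $|v_i|>A$.

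For a cell $Q$ define
\[
E_Q=b^{-d}\Big\{\lambda|v|_{q,Q}^2+\frac1n\sum_{x_i\in Q}v_i^2\,\mathcal{I}(|v_i|\leq A)\Big\},
\]
so that $\sum_QE_Q\leq C\cE(v)b^{-d}$. If $Q$ is tame and $Q'$ is equal or adjacent to $Q$, Lemma~\ref{lem:1} gives
\begin{equation}\label{eq:pair}
\sup_{Q\cup Q'}v^2\leq C(E_Q+E_{Q'}).
\end{equation}
If $Q'$ is not tame, the left side exceeds $A^2\geq1$. Therefore the set $\partial\mathcal{T}$ of adjacent pairs with exactly one tame member satisfies
\begin{equation}\label{eq:bd}
|\partial\mathcal{T}|\leq C\cE(v)b^{-d}.
\end{equation}
If $\cE(v)\leq cb^d$ with $c$ small, then $\partial\mathcal{T}$ is empty. All cells are then tame, and (iii) follows from \eqref{eq:pair}.

To prove (ii), join each tame cell to each non-tame cell by the path that adjusts the $d$ coordinates one after another. Every such path uses a pair in $\partial\mathcal{T}$, and a given adjacent pair is used by at most $N^{d+1}$ paths. Hence $|\mathcal{T}|\,|\mathcal{T}^c|\leq N^{d+1}|\partial\mathcal{T}|$, and \eqref{eq:bd} gives $|\mathcal{T}^c|\leq C\cE(v)b^{-d-1}$. By \eqref{eq:pair} with $Q'=Q$, at most $C\cE(v)b^{-d}$ tame cells contain a point with $|v_i|>A$. As each cell contains at most $Cnb^d$ design points, (ii) follows.
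\end{proof}

We next bound the centred process
\[
X(v,\sigma)=\frac1n\sum_{i=1}^n\{\psi_\sigma(\epsilon_i+e_i-v_i)+\Psi_\sigma(v_i-e_i)\}\,v_i .
\]
Its summands are unbounded in $v$. What keeps it small is that an error is unlikely to fall near a given distant value.

\begin{lemma}\label{lem:3}
For any fixed $c_1,C_1>0$, the supremum of $|X(v,\sigma)|/\cE(v)$ over $\lambda\in\Lambda$, $\sigma\in\Sigma$ and all anchored $v$ with $c_1b^d\leq\cE(v)\leq C_1$ tends to zero in probability.
\end{lemma}

\begin{proof}
\emph{Moments.} By A.4, $\psi_\sigma(x)$ and its derivatives in $x$ and $\sigma$ are bounded by $C/(1+|x|)$. Furthermore,
\[
\E(1+|\epsilon_i+e_i-t|)^{-2}\leq C/(1+|t|).
\]
Indeed, for $|t|\geq4$ the event $|\epsilon_i|\leq|t|/2$ contributes at most $C/t^2$, and on its complement the density is at most $2C_0/|t|$. Put $h_i(t,\sigma)=t\psi_\sigma(\epsilon_i+e_i-t)$. Then
\begin{equation}\label{eq:m1}
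|h_i(t,\sigma)|\leq C|t|,\qquad\E h_i(t,\sigma)^2\leq C\min(t^2,|t|).
\end{equation}
If $|t-t'|\leq\eta$ and $|\sigma-\sigma'|\leq\eta$ with $\eta\leq1$, the difference $\Delta_i=h_i(t,\sigma)-h_i(t',\sigma')$ is bounded by $C\eta(1+|t|)/(1+|\epsilon_i+e_i-t|)$. Hence
\begin{equation}\label{eq:m2}
|\Delta_i|\leq C\eta(1+|t|),\qquad\E\Delta_i^2\leq C\eta^2(1+|t|).
\end{equation}

\emph{Dyadic classes.} Divide the ranges of $\lambda$ and $\cE(v)$ into dyadic intervals. This gives $O(\log^2n)$ classes. Fix one of them, with representative values $\lambda$ and $E$, where $cb^d\leq E\leq C$. Put
\[
R=(E/\lambda)^{1/2},\qquad T=R\min(1,E/b).
\]
Note that $R\geq1$ because $d<2q$, and that $E\leq RE\leq CT$. By A.2 and Lemma~\ref{lem:2}(i)--(ii), the functions in this class belong to the non-random set
\[
\cV=\Big\{v\in\cS:\ |v|_q\leq CR,\ \ \|v\|_\infty\leq CR,\ \ \frac1n\sum_{i=1}^n\min(v_i^2,|v_i|)\leq CT\Big\}.
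\]
On $\cV$ we also have $n^{-1}\sum_i(1+|v_i|)\leq C(1+T)$.

\emph{Chaining.} Let $\eta_0=\min(1,T^{1/2})$ and $\eta_j=2^{-j}\eta_0$. Let $m$ be the first index with $\eta_m\leq E/(R\log n)$. Then $1\leq m\leq C\log n$ and $\eta_m\asymp E/(R\log n)$. By (II), $\cV\times\Sigma$ contains an $\eta_j$-net for the distance $\max(\|v-v'\|_\infty,|\sigma-\sigma'|)$ with at most $\exp\{C(R/\eta_j)^{2\alpha}\}$ points. Link each point of the $j$th net to a nearest point of the preceding net.

Apply (III) with $H$ equal to a large multiple of $H_j=(R/\eta_j)^{2\alpha}\log n$, using \eqref{eq:m1} for the points of the first net and \eqref{eq:m2} for the links. The step from an arbitrary point to the last net is bounded by the first inequality in \eqref{eq:m2}. Outside an event of probability $O(n^{-1}\log n)$ we obtain
\[
\sup_{\cV\times\Sigma}|X|\leq C\Big[\Big(\frac{TH_0}{n}\Big)^{1/2}+\frac{RH_0}n+\sum_{j=1}^m\Big\{\eta_j\Big(\frac{(1+T)H_j}{n}\Big)^{1/2}+\frac{R\eta_jH_j}n\Big\}+R\eta_m\Big].
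\]
The terms $\eta_jH_j^{1/2}$ decrease geometrically since $\alpha<1$, and $\eta_0^2(1+T)\leq2T$. The terms $\eta_jH_j$ are monotone in $j$, and
\[
R\eta_mH_m\leq CE\Big(\frac{R^2\log n}{E}\Big)^{2\alpha}=CE\,b^{-2d}(\log n)^{2\alpha}.
\]
Using also $R\leq CT/E$, we conclude that
\begin{equation}\label{eq:chain}
\sup_{\cV\times\Sigma}\frac{|X|}{E}\leq C(\log n)^3\Big\{D^{1/2}+D+\frac1{nb^{2d}}\Big\}+\frac C{\log n},\qquad D=\frac{R^{2\alpha}(T+T^{1-\alpha})}{nE^2}.
\end{equation}

\emph{Exponents.} The first part of $nD$ is
\[
R^{2\alpha}T/E^2=b^{-q-d}E^{\alpha-3/2}\min(1,E/b).
\]
This is a power of $E$ on each side of $E=b$, and it decreases for $E\geq b$. Up to a constant it is therefore largest at $E=b$ or at $E=b^d$, where it equals $b^{-(q+d+3/2-\alpha)}$ and $b^{-(q+3d/2+1-d\alpha)}$ respectively. For the second part, $T\leq RE/b$ and $E\geq cb^d$ give
\[
R^{2\alpha}T^{1-\alpha}/E^2\leq(\lambda E)^{-(1+\alpha)/2}b^{\alpha-1}\leq Cb^{-\{q(1+\alpha)^2+1-\alpha\}}.
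\]
By \eqref{eq:theta}, $D\leq C/(nb^\theta)\leq Cn^{-c}$. So the right side of \eqref{eq:chain} tends to zero uniformly over the classes, and a union bound over the classes completes the proof.
\end{proof}

For the last lemma, equip $\cS$ with the inner product belonging to $\|\cdot\|_{\lambda_-}$, which is a norm by Lemma~\ref{lem:1}. Define $z_i\in\cS$ by $\langle z_i,w\rangle=n^{-1/2}w_i$. Lemma~\ref{lem:1} and the inequality $\sum_i\langle z_i,w\rangle^2\leq\|w\|_{\lambda_-}^2$ give
\begin{equation}\label{eq:z}
\|z_i\|_{\lambda_-}^2\leq\frac{C}{n\lambda_-^\alpha},\qquad\sum_{i=1}^n\|z_i\|_{\lambda_-}^2\leq\dim\cS .
\end{equation}

\begin{lemma}\label{lem:4}
There are $a,c>0$ with the following property. Let $\cN$ be the convex set $\{g\in\cS:\max_i|g(x_i)-f(x_i)|\leq a\}$. With probability tending to one,
\[
\{F'(g)-F'(\widetilde g)\}[g-\widetilde g]\geq c\|g-\widetilde g\|_\lambda^2\qquad\text{for all }g,\widetilde g\in\cN,\ \lambda\in\Lambda,\ \sigma\in\Sigma .
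\]
\end{lemma}

\begin{proof}
For $\sigma_0\in\Sigma$ and $a>0$ let $\chi(x)$ be the infimum of $\psi_\sigma'(x-u)$ over $|u|\leq a$ and $\sigma\in\Sigma$ with $|\sigma-\sigma_0|\leq a$. The errors have a density and $\psi'$ is bounded and continuous outside a finite set. Hence $\E\chi(\epsilon)\to\Psi_{\sigma_0}'(0)>0$ as $a\to0$. By compactness of $\Sigma$ we can find one $a>0$ and finitely many bounded functions $\chi$ with $\E\chi(\epsilon)>0$ such that, for each $\sigma\in\Sigma$, one of them satisfies $\psi_\sigma'(x-u)\geq\chi(x)$ for $|u|\leq a$.

Put $w=g-\widetilde g$. Allowing for the $k$ modified responses, we have
\[
\{F'(g)-F'(\widetilde g)\}[w]\geq\frac1n\sum_{i=1}^n\chi(\epsilon_i)w_i^2+2\lambda J(w)-\frac{Ck}n\|w\|_\infty^2 .
\]
By Lemma~\ref{lem:1} and A.3 the last term is $o(1)\|w\|_\lambda^2$. By \eqref{eq:z}, the expected squared Hilbert--Schmidt norm of $\sum_i\{\chi(\epsilon_i)-\E\chi(\epsilon)\}z_i\otimes z_i$ is at most $C/(n\lambda_-^{2\alpha})$, which tends to zero. Since $\|w\|_{\lambda_-}\leq\|w\|_\lambda$, the first term on the right is therefore at least $\E\chi(\epsilon)\|w\|_n^2-o_P(1)\|w\|_\lambda^2$, uniformly in $w$ and $\lambda$.
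\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
\emph{Step 1: elements of $\cG$ are anchored.} Choose $A_1$ with $\rho(A_1/\sigma_+)>L$. Then choose $\kappa\leq1/C_0$ with $0<3\kappa\leq1-L/\rho(A_1/\sigma_+)$, and $A_2$ with $\Pr(|\epsilon|>A_2)\leq\kappa/2$. Every $g\in\cG$ has at least $3\kappa n$ residuals in $[-A_1,A_1]$. With probability tending to one, at most $\kappa n$ observations are modified or have $|\epsilon_i|>A_2$. For the others, $r_i(g)=\epsilon_i+e_i-v_i$, where
\[
v=g-\fs .
\]
Thus $v$ is anchored with $A=A_1+A_2+1$. Moreover, $\cE(v)\leq2L'+2\lambda C_0+A^2\leq C_1$.

\emph{Step 2: the derivative in the direction $v$.} We have
\begin{equation}\label{eq:dir}
F'(g)[v]\geq\frac1n\sum_{i=1}^n\Psi_\sigma(v_i-e_i)v_i+2\lambda J(g,v)-|X(v,\sigma)|-\frac{Ck}n\|v\|_\infty ,
\end{equation}
and $2J(g,v)=2J(v)+2J(\fs,v)\geq J(v)-J(\fs)$.

The function $\Psi_\sigma$ is Lipschitz and has the sign of its argument, so $\Psi_\sigma(u)^2\leq Cu\Psi_\sigma(u)$. With $u=v_i-e_i$ it follows that
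\[
\Psi_\sigma(u)v_i=u\Psi_\sigma(u)+e_i\Psi_\sigma(u)\geq\tfrac12u\Psi_\sigma(u)-Ce_i^2 .
\]
By dominated convergence $\Psi_\sigma'(u)$ is jointly continuous in $(\sigma,u)$. So A.5 and compactness give $u\Psi_\sigma(u)\geq cu^2$ for $|u|\leq A+1$ and $\sigma\in\Sigma$, while $u\Psi_\sigma(u)\geq0$ for all $u$. Inserting these bounds and Lemma~\ref{lem:2}(i) in \eqref{eq:dir}, we obtain
\begin{equation}\label{eq:key}
F'(g)[v]\geq c\,\cE(v)-C\{\lambda+\|f-\fs\|_n^2\}-|X(v,\sigma)|-\frac{Ck}n\Big\{\frac{\cE(v)}\lambda\Big\}^{1/2}.
\end{equation}

\emph{Step 3: the gradient outside $\cN$.} By Lemma~\ref{lem:2}(iii) there is a $c_1>0$ such that $\cE(v)<c_1b^d$ implies $\|v\|_\infty\leq a/2$, and hence $g\in\cN$. Consequently every $g\in\cG\setminus\cN$ has $\cE(v)\geq c_1b^d$. For such $g$ the three negative terms in \eqref{eq:key} are uniformly of smaller order than $\cE(v)$. For the first this follows from $\alpha<1$ and A.2, for the second from Lemma~\ref{lem:3}, and for the third from A.3, since $\{\lambda\cE(v)\}^{1/2}\geq c\lambda_-^{(1+\alpha)/2}$.

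Thus $F'(g)[v]\geq c\,\cE(v)$ with probability tending to one. By Lemma~\ref{lem:2}(i), $\|v\|_\lambda^2\leq C\cE(v)/\lambda$, and so
\begin{equation}\label{eq:far}
\|F'(g)\|_*^2\geq c\lambda\cE(v)\geq c\lambda^{1+\alpha}\qquad\text{for all }g\in\cG\setminus\cN .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:far}, all stationary points in $\cG$ lie in $\cN$. By Lemma~\ref{lem:4} there is at most one in $\cN$. This proves (a).

The set $\{F\leq L\}\subset\cG$ is closed, and it is bounded because $\|v\|_\lambda^2\leq C/\lambda$ on $\cG$. If it is not empty, $F$ has a global minimizer $\fh$. Any such minimizer is a stationary point in $\cG$, so it is unique and lies in $\cN$. The strong convexity in Lemma~\ref{lem:4} now yields
\begin{equation}\label{eq:near}
c\|g-\fh\|_\lambda^2\leq F(g)-F(\fh)\leq C\|F'(g)\|_*^2\qquad\text{for all }g\in\cN .
\end{equation}
The inequality in (b) follows from \eqref{eq:near} for $g\in\cN$, and from \eqref{eq:far} and $F(g)-F(\fh)\leq L$ otherwise.
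\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The function $y\mapsto\rho_\sigma(y^{1/2})$ is concave, and $0\leq W_i\leq C$. Therefore
\[
F(g_t+w)\leq F(g_t)+F'(g_t)[w]+\frac1{2n}\sum_{i=1}^nW_iw_i^2+\lambda J(w).
\]
The right side differs from \eqref{eq:irls}, evaluated at $g_t+w$, by a constant. It is a convex quadratic that is bounded below, so it has a minimizer, and it is at most $F(g_t)+F'(g_t)[w]+C\|w\|_\lambda^2$. With $\delta_t=F(g_t)-F(\fh)$ we deduce that
\[
\delta_{t+1}\leq\delta_t-c\|F'(g_t)\|_*^2 .
\]
In particular all iterates remain in $\{F\leq L\}$.

If $g_t\notin\cN$, then \eqref{eq:far} gives $\delta_{t+1}\leq\delta_t-c\lambda^{1+\alpha}$. This can happen for at most $C\lambda^{-1-\alpha}$ values of $t$, and only while $\delta_t\geq c\lambda^{1+\alpha}$. If $g_t\in\cN$, then \eqref{eq:near} gives $\delta_{t+1}\leq(1-c)\delta_t$. Hence $\delta_t\leq L(1-c)^{t-C\lambda^{-1-\alpha}}$. For $t$ as in the theorem, with a large enough constant, $\delta_t$ is smaller than any prescribed multiple of $\min(\lambda^{1+\alpha},\eta^2)$. Then $g_t\in\cN$, and the first inequality in \eqref{eq:near} gives the result.
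\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Write $\bar f=f_{\lambda_-}$. By definition and A.2,
\[
\|\bar f-f\|_n^2+\lambda_-J(\bar f)\leq\|\fs-f\|_n^2+C_0\lambda_-=o(\lambda_-^\alpha).
\]
Thus $\|\bar f-\fs\|_{\lambda_-}^2=o(\lambda_-^\alpha)$, and Lemma~\ref{lem:1} shows that $\bar f\in\cN$. With probability tending to one, any stationary point $g\in\cG$ also lies in $\cN$, by \eqref{eq:far}. Lemma~\ref{lem:4} then gives $\|g-\bar f\|_\lambda\leq C\|F'(\bar f)\|_*$.

The normal equations for $\bar f$ read $\lambda_-J(\bar f,w)=n^{-1}\sum_i(f-\bar f)(x_i)w_i$. Since $\lambda/\lambda_-$ is bounded, $|2\lambda J(\bar f,w)|\leq CB(\lambda_-)\|w\|_n$. Using the Lipschitz continuity of $\psi_\sigma$ for the unmodified responses and Lemma~\ref{lem:1} for the others, we find
\[
\|F'(\bar f)\|_*\leq CB(\lambda_-)+\frac{Ck}{n\lambda_-^{\alpha/2}}+\sup_{\sigma\in\Sigma}\|Z_\sigma\|_{\lambda_-},\qquad Z_\sigma=n^{-1/2}\sum_{i=1}^n\psi_\sigma(\epsilon_i)z_i .
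\]
The supremum is at most $\|Z_{\sigma_-}\|_{\lambda_-}+\int_\Sigma\|\partial_\sigma Z_\sigma\|_{\lambda_-}d\sigma$. The variables $\psi_\sigma(\epsilon_i)$ are bounded and centred for all $\sigma\in\Sigma$, and so are $\partial_\sigma\psi_\sigma(\epsilon_i)$ for almost all $\sigma$. By \eqref{eq:z}, the expectation of the supremum is therefore at most $C\{\min(\dim\cS,\lambda_-^{-\alpha})/n\}^{1/2}$. The theorem follows from $\|g-f\|_n\leq\|g-\bar f\|_\lambda+B(\lambda_-)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
Choose $\sigma_-$ with $\E\rho(\epsilon/\sigma_-)\geq3/4$, and put $\sigma_+=M^{1/2}$, increasing $M$ if necessary so that $M\ge1$ and $\sigma_+>\sigma_-$. Assumption A.5 holds for this $\Sigma$. If $G(g)\leq M$, then $g\in\cG_{\lambda_n,\sigma_+}$ with $L=1/2$ and $L'=M$. By Step 1 of the proof of Theorem~\ref{thm:1} and Lemma~\ref{lem:2}(i), with probability tending to one $v=g-\fs$ is anchored and $|v|_q+\|v\|_\infty\leq C\lambda_n^{-1/2}$ for all such $g$.

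Let $\chi$ be either $\rho$ or the function $x\psi(x)$. By A.4, $\chi(x/s)$ is bounded and Lipschitz in $(x,s)\in\mathbb{R}\times\Sigma$. By (II), for each fixed radius the set of pairs $(v,s)$ under consideration has a non-random net of size $\exp\{O(\lambda_n^{-\alpha})\}=e^{o(n)}$. Hence (III) and $k=o(n)$ give, uniformly in these pairs,
\[
\frac1n\sum_{i=1}^n\chi\{r_i(g)/s\}=\frac1n\sum_{i=1}^n\E\chi\{(\epsilon+e_i-v_i)/s\}+o_P(1),
\]
where the expectation refers to an independent copy $\epsilon$ of the error.

Take $\chi=\rho$ and $s=\sigma_-$. By A.5 every expectation on the right is at least $3/4$, so $s(g)\in(\sigma_-,\sigma_+]$. Next take $\chi(x)=x\psi(x)\geq0$ and $s=s(g)$. Because $\varphi$ is positive everywhere, the expectations with $|v_i|\leq A$ are bounded away from zero. Thus $\tau(g)=n^{-1}\sum_i\chi\{r_i(g)/s(g)\}$ lies in a fixed interval $[c,C]$, with probability tending to one.

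By the implicit function theorem $s(\cdot)$ is then continuously differentiable near $g$, with derivative $-\{n\tau(g)\}^{-1}\sum_i\psi\{r_i(g)/s(g)\}w_i$ in the direction $w$. Consequently
\[
G'(g)=\frac{2s(g)^2}{\tau(g)}F_{\lambda,s(g)}'(g),\qquad\lambda=\frac{\lambda_n\tau(g)}{2s(g)^2}\in[c\lambda_n,C\lambda_n].
\]
A stationary point of $G$ with $G\leq M$ is therefore a stationary point of $F_{\lambda,s(g)}$, and it lies in $\cG_{\lambda,s(g)}$ for $L=1/2$ and a suitable $L'$. Assumptions A.2 and A.3 remain valid for $\Lambda=[c\lambda_n,C\lambda_n]$, where we may take $c\leq1$. As $B(\lambda)$ is non-decreasing in $\lambda$, Theorem~\ref{thm:3} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
Let $\delta=\{L-\E\rho(\epsilon)\}/3$. With probability tending to one, $F(0)\leq L-2\delta$.

(a) Let $I_T$ be the set of indices with $\sum_{j\in T}B_j(x_i)>0$. If $c$ is small enough, then $|I_T|\leq\delta n$. The function $g\mapsto\sum_{i\notin I_T}\rho\{r_i(g)\}$ attains its infimum over $\cS$. To see this, pass to a minimizing sequence along which the set $I$ of indices $i\notin I_T$ with $|r_i|<1$ is constant. The vectors $(g(x_i))_{i\in I}$ are then bounded and lie in a linear subspace, so a subsequence converges to the vector of some $g_T\in\cS$. Since $\rho\leq1$, this $g_T$ is a minimizer.

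Adding $t\sum_{j\in T}B_j$ to $g_T$ does not change the residuals outside $I_T$. For large $t$ it makes those in $I_T$ larger than $2$ in absolute value, where $\rho$ is locally constant. The resulting function is therefore a local minimizer of $F$, with value at most $F(0)+\delta\leq L$.

(b) We have $\Pr(|\epsilon|>t)\sim ct^{-\beta}$ with $\beta<1$, so $\sum_{i\leq n}|\epsilon_i|=O_P(n^{1/\beta})$. Choose $M_1\geq1$ such that this sum is at most $M_1n^{1/\beta}$ with probability at least $1/2$, and let $M_2$ be a large multiple of $M_1$. The events
\[
\Omega_j=\Big\{M_2n^{1/\beta}\leq|\epsilon_j|\leq2M_2n^{1/\beta},\ \ \sum_{i\neq j}|\epsilon_i|\leq M_1n^{1/\beta}\Big\},\qquad j=1,\ldots,n,
\]
are disjoint, and each has probability at least $c/n$. We work on $\Omega_j\cap\{F(0)\leq L-2\delta\}$ and put $\mathcal{U}=\{g\in\cS:|r_j(g)|\leq1/2\}$.

Let $\omega$ be a fixed smooth function with $\omega(0)=1$, supported in $[-\delta/4,\delta/4]$. The natural spline that interpolates $\epsilon_j\omega(\cdot-x_j)$ at the design points belongs to $\mathcal{U}$. Its penalty is at most $C\lambda n^{2/\beta}$, which tends to zero, and it is nonzero at no more than $\delta n$ design points. Hence it satisfies $F\leq L$. On $\{F\leq L\}$ the penalty is bounded and at least $(1-L)n$ residuals lie in $(-1,1)$, so this set is compact. Therefore $F$ has a minimizer $g$ over $\mathcal{U}$, and $F(g)\leq L$.

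Suppose that $|r_j(g)|=1/2$. The derivative of $t\mapsto F\{(1+t)g\}$ at zero is
\[
-\frac1n\psi\{r_j(g)\}g(x_j)-\frac1n\sum_{i\neq j}\psi\{r_i(g)\}g(x_i)+2\lambda J(g).
\]
The first term is at least $\psi(1/2)(M_2n^{1/\beta}-1)/n$ in absolute value. Since $\psi$ vanishes outside $(-1,1)$, the remaining terms are bounded by $Cn^{-1}\sum_{i\neq j}(|\epsilon_i|+1)+2\leq CM_1n^{1/\beta}/n$. If $M_2/M_1$ is large, the first term dominates. A small change of $t$ in the direction that reduces $|r_j|$ then decreases $F$ without leaving $\mathcal{U}$, which is a contradiction. So $g$ is an interior point of $\mathcal{U}$ and a local minimizer of $F$. Finally, $\|g\|_n\geq n^{-1/2}|g(x_j)|\geq n^{1/2}$.
\end{proof}

\end{document}
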